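\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\la{\lessapprox}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title{Error terms and uniformity in the statistics of genus numbers of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the cubic fields of genus number one and discriminant up to $X$ with an error of $O(X^{13/20+\eps})$, improving the exponent $2/3$. The same error term holds for the sum of the genus numbers and for the number of fields with genus number $3^k$. We also show that the asymptotic formula for the last count is valid for $k\leq(1/2-\eta)\log X/\log\log X$, where the constant $1/2$ is best possible.
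\end{abstract}

\section{Introduction}

Genus theory, which goes back to Gauss, describes the part of a class group that is accounted for by abelian extensions of $\Q$. Following Fr\"ohlich~\cite{Fr}, one forms the largest extension of a number field $K$ that is unramified at the finite primes and is generated over $K$ by an abelian extension of $\Q$. Its degree over $K$ is the genus number $g_K$. For a cubic field this is a power of $3$.

Let $N_k^\pm(X)$ be the number of isomorphism classes of cubic fields with $g_K=3^k$ and discriminant $0<\pm\Delta\leq X$. Put $n^+=6$ and $n^-=2$. Write $\psi(f)$ for the number of primes $p\equiv1\pmod 3$ dividing $f$, and $\mathcal T_k$ for the set of squarefree $f$ prime to $3$ with $\psi(f)=k$. McGown and Tucker~\cite{MT} proved that $N_k^\pm(X)=\alpha_k^\pm X+O(X^{16/17+\eps})$, where
\[
\alpha_k^\pm=\frac1{n^\pm\zeta(2)}\left[\frac{29}{54}\sum_{f\in\mathcal T_k}\prod_{p|f}\frac1{p(p+1)}+\frac1{216}\sum_{f\in\mathcal T_{k-1}}\prod_{p|f}\frac1{p(p+1)}\right].
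\]
Their main theorem is the case $k=0$, which shows that $g_K=1$ for about $96.23\%$ of cubic fields. Bhargava, Taniguchi and Thorne~\cite{BTT} pointed out that their estimates give a secondary term and an error of $O(X^{2/3+\eps})$ in that case. Yamada~\cite[Theorem~1.2]{Ya} proved this for every $k$ and evaluated the secondary term, which we denote by $\beta_k^\pm X^{5/6}$.

For the count of all cubic fields, with finitely many splitting conditions allowed, Ahlquist~\cite{Ah} has recently gone below $2/3$. He obtains the exponent $2/3-1/591$ from a zero-free half-plane for Dedekind zeta functions, and $2/3-1/51$ under the GRH. The condition $g_K=1$ forbids total ramification at infinitely many primes and is not covered by his results. He notes that the similar problem for fundamental discriminants is left open.

Our main result, proved in Section~\ref{genus1}, is the following.

\begin{theorem}\label{T:1}
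\[
N_0^\pm(X)=\frac{29}{54n^\pm\zeta(2)}\prod_{p\equiv2\ (3)}\left(1+\frac1{p(p+1)}\right)X+\beta_0^\pm X^{5/6}+O\left(X^{13/20+\eps}\right).
\]
\end{theorem}

The proof allows total ramification to be forbidden at an arbitrary set of primes, so it also applies to $3$-torsion in quadratic class groups (Corollary~\ref{C:1}). Section~\ref{ave} deals with the average genus number.

\begin{theorem}\label{T:2}
Summing over cubic fields, we have
\[
\sum_{0<\pm\Delta\leq X}g_K=\Big(\sum_k3^k\alpha_k^\pm\Big)X+\Big(\sum_k3^k\beta_k^\pm\Big)X^{5/6}+O\left(X^{13/20+\eps}\right).
\]
\end{theorem}

In Section~\ref{dist} we let the genus number grow with $X$. If $k\sim c\log X/\log\log X$ then $\alpha_k^\pm=X^{-2c+o(1)}$, so an error of $X^{2/3+\eps}$ gives an asymptotic formula only for $c<1/6$. We obtain one for every $c<1/2$.

\begin{theorem}\label{T:3}
Uniformly in $k\geq0$,
\[
N_k^\pm(X)=\alpha_k^\pm X+\beta_k^\pm X^{5/6}+O\left(X^{13/20+\eps}\right).
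\]
Moreover, for each $\eta>0$ there is a $\delta>0$ such that
\[
N_k^\pm(X)=\alpha_k^\pm X\left(1+O_\eta(X^{-\delta})\right)\qquad\text{for }0\leq k\leq\Big(\frac12-\eta\Big)\frac{\log X}{\log\log X},
\]
whereas $N_k^\pm(X)=0$ if $X$ is large and $k\geq(1/2+\eta)\log X/\log\log X$.
\end{theorem}

All of these results are unconditional. The error in Theorem~\ref{T:1} may well be $O(X^{1/2+\eps})$. We do not prove this, nor do we reach the exponent $3/5$ that Landau's method gives for cubic rings.

We begin, as in~\cite{Ah}, by using the discriminant-reducing sieve of Bhargava, Shankar and Tsimerman~\cite{BST} to bring in Artin characters. In our problem the sieve has two main moduli, one carrying the character and one imposing total ramification. A reflection theorem, in the style of O'Dorney~\cite{OD}, lets us exchange them. The main new tool is a large sieve inequality for Artin characters, proved in Section~\ref{sieve}, in which a polynomial that is large on a family of fields is used as an amplifier for that family. For the second part of Theorem~\ref{T:3} we combine reflection with the method of Graham and Ringrose~\cite{GR}.

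\section{Preliminaries}

Throughout, $X$ is large, $\eps>0$ is small and fixed, and $A\la B$ means $A\ll_\eps X^{O(\eps)}B$. In such estimates all parameters are bounded by a fixed power of $X$. A quantity is \emph{negligible} if it is $O(X^{-c})$ for every $c$. We fix a smooth $W:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform $\widetilde W$ decays rapidly in vertical strips and is holomorphic except for a simple pole at $0$.

By an \emph{algebra} we mean a cubic \'etale algebra, up to isomorphism. The discriminant of an algebra $K/\Q$ is $df^2$, $9df^2$ or $81df^2$, where $d=d_K$ is a fundamental discriminant or $1$, and $f$ is the product of the totally ramified primes other than $3$. Let $\tau_p(K)$ be $1$ if $p$ is totally ramified and $0$ otherwise. Write
\[
\zeta_K(s)/\zeta(s)=L(s,\rho_K)=\sum_n\lambda_K(n)n^{-s}.
\]

\begin{theorem}[Fr\"ohlich; see {\cite[\S\S2--3]{MT}}]\label{T:fr}
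If $K$ is a non-cyclic cubic field, then $g_K=3^{e_K}$. Here $e_K=\psi(f)+1$ if $3$ is totally ramified and $d\equiv1\pmod3$, and $e_K=\psi(f)$ otherwise. If $K$ is cyclic, then $g_K=3^{e_K-1}$.
\end{theorem}

Let $M_d$ be $\Z/3\Z$ twisted by the character of $\Q(\sqrt d)$. Its Tate dual is $M_{d^*}$, where $d^*$ is the discriminant of $\Q(\sqrt{-3d})$. The algebras with $d_K=d$ correspond to the pairs $\pm x$ in $H^1(\Q,M_d)$, and likewise over $\Q_p$, where the group has order at most $9$. For a function $w_p$ on algebras over $\Q_p$, the Tate pairing defines another such function
\[
\widehat w_p(y)=\frac1{|H^0(\Q_p,M_d)|}\sum_{x\in H^1(\Q_p,M_d)}w_p(x)\langle x,y\rangle .
\]
The following is the Poisson formula~\cite[Theorem~2.3]{AO} for $M_d$.

\begin{theorem}[Alberts--O'Dorney]\label{T:refl}
If $w_p=1-\tau_p$ for all but finitely many $p$, then
\[
\sum_{d_K=d}\frac{\prod_pw_p(K)}{|\Aut K|}=\frac1{|H^0(\mathbb R,M_d)|}\sum_{d_K=d^*}\frac{\prod_p\widehat w_p(K)}{|\Aut K|}.
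\]
\end{theorem}

For $p\neq3$ the transform fixes $1-\tau_p$ and $\one_{p|d}$, and it interchanges
\begin{equation}\label{E:swap}
\lambda_K(p)\quad\text{and}\quad\tau_p+\one_{p|d}.
\end{equation}
Indeed, if $p\mid d$ then $H^0=H^1=0$ and $\lambda_K(p)=1$. Otherwise $1-\tau_p$ is the indicator of the unramified subgroup, which has order $|H^0|$ and whose annihilator is the dual unramified subgroup, while $\lambda_K(p)=|H^0|\one_{x=0}-(1-\tau_p)$.

Cubic rings correspond to $\GL_2(\Z)$-orbits on the lattice $V(\Z)$ of binary cubic forms $x=(x_0,x_1,x_2,x_3)$. For $p\neq3$, let $\omega_\nu(x)$ be the number of points of $\mathbb P^1(\F_p)$ at which $x\bmod p$ vanishes to order at least $\nu$, and put
\[
\lambda_p=\omega_1-1,\qquad\eta_p=\omega_2,\qquad\theta_p=\omega_3-p\one_{x\equiv0}.
\]
Thus $\theta_p$ is the indicator of the forms that vanish or have a triple root modulo $p$. We extend these functions multiplicatively to squarefree subscripts.

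Call a root \emph{special} if, once it is moved to $(1:0)$, we have $p^2\mid x_0$ and $p\mid x_1$. We recall three facts from~\cite[\S3]{BST}. A ring is nonmaximal at $p$ exactly when $x\equiv0$ or $x$ has a special root. Its subrings of index $p$ correspond to the roots of $x$. Its overrings of index $p$ correspond to the special roots, the overring having the form $(x_0/p^2,x_1/p,x_2,px_3)$ with associated root $(0:1)$. In particular, for an inclusion of index $p$,
\begin{equation}\label{E:triple}
\text{the special root is triple}\iff\text{the associated root is multiple.}
\end{equation}
By~\cite[Theorem~6.1]{DW}, the series counting the orders of $K$ by index is $\zeta_K(s)\zeta(2s)\zeta(3s-1)/\zeta_K(2s)$. Hence there are $O(p^{\lfloor\nu/3\rfloor})$ orders of index $p^\nu$.

For a $\GL_2(\Z/m\Z)$-invariant function $\Phi=\prod_p\Phi_p$ on $V(\Z/m\Z)$, let $\xi(s,\Phi)$ be the column vector with entries $\sum\Phi(x)|\Aut x|^{-1}|\Delta(x)|^{-s}$, summed over the rings of positive and of negative discriminant. Let
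\[
\widehat\Phi(y)=m^{-4}\sum_x\Phi(x)e^{2\pi i[x,y]/m},\qquad[x,y]=x_3y_0-\tfrac13x_2y_1+\tfrac13x_1y_2-x_0y_3,
\]
if $3$ divides $y_1$ and $y_2$, and let $\widehat\Phi(y)=0$ otherwise. For the next result see~\cite{Sh,DW,TTa} and~\cite[\S2]{BTT}.

\begin{theorem}[Shintani, Datskovsky--Wright, Taniguchi--Thorne]\label{T:sh}
The function $(s-1)(s-5/6)\xi(s,\Phi)$ is entire of finite order, and $\xi(s,\Phi)=m^{4-4s}\gamma(s)\xi(1-s,\widehat\Phi)$, where
\[
\gamma(1-s)=\frac{3^{6s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}.
\]
The residues are fixed linear combinations of three products $\prod_p\int\Phi_p$. These are formed with the probability measures on $V(\Z_p)$ proportional to $dx$, to $|x_0|_p^{-2/3}dx$, and to $|x_1|_p\,dx_1dx_2dx_3$ on $x_0=0$.
\end{theorem}

Note that $\gamma$ is holomorphic for $\re s<5/6$, that $\gamma(0)=0$, and that $\gamma(\sigma+it)\ll_\sigma(1+|t|)^{2-4\sigma}$ there.

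\section{A large sieve for cubic fields}\label{sieve}

\begin{proposition}\label{P:LS}
Let $\K$ be a set of at most $F$ non-cyclic cubic fields of one signature. Suppose that $\rho_K\otimes\rho_{K'}$ has conductor $C_{KK'}\leq C$ for all $K,K'\in\K$. Then for $L\geq1$ and all complex $\beta_K$,
\[
\sum_{\ell\leq L}\mu^2(\ell)\Big|\sum_{K\in\K}\beta_K\lambda_K(\ell)\Big|^2\la\left(FL^{1/2}+F^{6/7}L+F^{6/7}C^{1/28}L^{15/28}\right)\sum_K|\beta_K|^2.
\]
\end{proposition}

The use of Rankin--Selberg convolutions in such inequalities is due to Duke and Kowalski~\cite{DK}, and the positivity of their coefficients is exploited in~\cite{PT}. Lengthening a sum before applying its functional equation is a device of Heath-Brown~\cite{HB}, and Li~\cite{Li} does this with squares of primes. We lengthen both with squares and with the polynomial being estimated.

\begin{proof}
Write $L(s,\rho_K\otimes\rho_{K'})=\sum_nA_n(K,K')n^{-s}$ and regard $A_n$ as a matrix indexed by $\K$. We use $\circ$ for the entrywise product, $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ for the operator norm. For $M\geq1$ put
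\[
S(M)=\sum_{n\leq M}A_n,\qquad g(M)=M^{-1/2}\|S(M)\|.
\]
All entries of $A_1$ are $1$, so $g(1)=|\K|$.

\emph{Positivity.} Fix $p$ and $\nu\geq1$, and average over the coset of inertia containing the $\nu$th power of Frobenius. Let $P_\nu(K,K')$ be the mean of $\operatorname{tr}\rho_K\operatorname{tr}\rho_{K'}$, and let $t_\nu(K)$ be the mean of $\operatorname{tr}\rho_K$. The traces are real, so $P_\nu\succeq t_\nu t_\nu^*$. Differentiating the Euler factor gives
\[
eA_{p^e}=\sum_{\nu=1}^eP_\nu\circ A_{p^{e-\nu}}.
\]
By multiplicativity and the Schur product theorem, $A_n\succeq0$ for all $n$, and
\begin{equation}\label{E:pos}
A_n\circ t_\nu t_\nu^*\preceq v_p(np^\nu)A_{np^\nu}.
\end{equation}

\emph{Amplification.} For squarefree $\ell$ let $u_\ell(K)=\lambda_K(\ell)$, and for $\ell=p^2$ let $u_\ell(K)=t_2(K)+2t_1(K)^2$. Since $t_1(K)=\lambda_K(p)$, repeated use of (\ref{E:pos}) gives $A_n\circ u_\ell u_\ell^*\preceq O(X^\eps)A_{n\ell}$ in both cases. Suppose that $u=\sum_{\ell\leq L}\alpha_\ell u_\ell$, with $\sum|\alpha_\ell|^2=1$, satisfies $|u(K)|^2\geq HL^{1/2}$ for every $K\in\K$. Cauchy's inequality gives $uu^*\preceq\sum u_\ell u_\ell^*$. Also $S(M)\circ uu^*=DS(M)D^*$, where $D$ is the diagonal matrix with entries $u(K)$. By the divisor bound,
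\[
HL^{1/2}\|S(M)\|\leq\|S(M)\circ uu^*\|\la\|S(ML)\|,
\]
that is,
\begin{equation}\label{E:amp}
Hg(M)\la g(ML).
\end{equation}
The number $u_{p^2}(K)$ is $10$, $2$, $1$ or $3$, except that it vanishes at the $O(\log X)$ totally ramified primes. So for any length $L\geq(\log X)^4$, equal coefficients on the squares of primes give (\ref{E:amp}) with $H\gg1/\log X$. Consequently
\begin{equation}\label{E:mono}
g(M)\la g(M')\qquad(1\leq M\leq M'),
\end{equation}
the case $M'\leq M(\log X)^4$ being immediate from positivity.

\emph{The functional equation.} We claim that
\begin{equation}\label{E:dual}
g(M)\la M^{1/2}+g(M')\qquad(M,M'\geq1,\ MM'\geq X^\eps C).
\end{equation}
The representation $\rho_K\otimes\rho_{K'}$ is a sum of representations induced from characters of a biquadratic or quadratic field. Its $L$-function is entire unless $K=K'$, when it is $\zeta(s)L(s,\chi_d)L(s,\rho_K)$ and has residue $\la1$. The root number is $1$ by~\cite{FQ}. Hence the functional equation has the factor $C_{KK'}^{1/2-s}\gamma_\infty(s)$, where $\gamma_\infty$ is the same for all pairs, is holomorphic for $\re s<1$, and vanishes at least doubly at $0$. Mellin inversion shows that $\sum_nA_nW(n/M)$, which is $\succeq S(M)$, equals a diagonal matrix of norm $\la M$ plus
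\[
\sum_n\frac1{2\pi i}\int_{(-1)}\big(C_{KK'}^{1/2-s}\big)\circ A_n\;n^{s-1}\gamma_\infty(s)\widetilde W(s)M^s\,ds.
\]
Moving the line to the left shows that the terms $n>M'$ are negligible. For the others we move it to $\re s=1/2$. Partial summation and (\ref{E:mono}) give
\[
\Big\|\sum_{n\leq M'}A_nn^{-1/2+it}\Big\|\la(1+|t|)g(M').
\]
So (\ref{E:dual}) follows once we know that $\|(C_{KK'}^{-it})\circ A\|\la\|A\|$ for every matrix $A$.

We have $C_{KK'}=(\Delta_K\Delta_{K'})^2\prod p^{-e_p}$, where $p$ runs over the primes ramified in both fields and $e_p$ depends only on the two completions at $p$. The factor $|\Delta_K\Delta_{K'}|^{-2it}$ does not affect norms. Expand $\prod p^{ite_p}$ as the sum of $\prod_{p|h}(p^{ite_p}-1)$ over squarefree $h\mid(\Delta_K,\Delta_{K'})$, and for each $h$ split the fields into $O(h^\eps)$ classes according to their completions at the primes dividing $h$. The bilinear form at vectors $x,y$ is then
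\[
\la\|A\|\sum_h\|x\one_{h|\Delta}\|\,\|y\one_{h|\Delta}\|\la\|A\|\,\|x\|\,\|y\|.
\]
This proves (\ref{E:dual}).

\emph{Conclusion.} By duality it suffices to bound $\sum_K|u(K)|^2$, where $u=\sum\alpha_\ell u_\ell$ is summed over squarefree $\ell\leq L$ and $\sum|\alpha_\ell|^2=1$. Let $c$ be a large constant. The fields with $|u(K)|^2\leq X^{c\eps}L^{1/2}$ contribute $\la FL^{1/2}$. The rest fall into $O(\log X)$ sets on which $HL^{1/2}\leq|u(K)|^2\leq2HL^{1/2}$ with $H\geq X^{c\eps}$. Replace $\K$ by one of these sets and take $M=X^\eps(L^7+(CL)^{1/2})$. By (\ref{E:dual}) and (\ref{E:amp}),
\[
g(M)\la M^{1/2}+g(M/L)\la M^{1/2}+g(M)/H.
\]
The losses here do not depend on $c$, so the last term can be absorbed and $g(M)\la M^{1/2}$. Seven applications of (\ref{E:amp}), followed by (\ref{E:mono}), now give $H^7|\K|\la g(L^7)\la M^{1/2}$. This set therefore contributes
\[
\ll|\K|HL^{1/2}\la F^{6/7}M^{1/14}L^{1/2},
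\]
as required.
\end{proof}

\section{Averaging Shintani zeta functions}\label{zeta}

Fix a locally constant $\GL_2(\Z_3)$-invariant function $\phi$ on $V(\Z_3)$, on which implied constants may depend. In what follows $m=abr$ is always squarefree and prime to $3$. Define the vector-valued series
\[
Z_{a,b,r}(s)=(b^2r)^s\xi(s,\phi\lambda_a\theta_b\eta_r)=\sum_{n\geq1}c(n)n^{-s}.
\]
Here $n=|\Delta|/b^2r$ is an integer on the support of $\theta_b\eta_r$.

Modulo $p\neq3$, the annihilator of the forms vanishing to order at least $\nu$ at a point consists of those vanishing there to order at least $4-\nu$. Hence $\widehat\omega_\nu=p^{-\nu}\omega_{4-\nu}$, so that $\widehat\lambda_p=p^{-1}\theta_p$, $\widehat\theta_p=p^{-3}\lambda_p$ and $\widehat\eta_p=p^{-2}\eta_p$. Absorbing a fixed power of $3^{1-s}$ into $\gamma$, we obtain
\begin{equation}\label{E:FE}
Z_{a,b,r}(s)=m^{1-2s}\gamma(s)Z^*_{b,a,r}(1-s),
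\end{equation}
where the star means that $\phi$ is replaced by $\widehat\phi$. For each measure in Theorem~\ref{T:sh} we have $\int|\lambda_p|\ll1$, $\int\theta_p\ll p^{-2}$ and $\int\eta_p\ll p^{-1}$. Therefore
\begin{equation}\label{E:res}
\Res_{s=1}Z_{a,b,r}\ll m^\eps,\qquad\Res_{s=5/6}Z_{a,b,r}\ll m^\eps,\qquad Z_{a,b,r}(0)\ll m^{1+\eps},
\end{equation}
where the last bound comes from (\ref{E:FE}).

We next show that either of $a$ and $b$ can be made the argument of an Artin character. Given $j\geq1$, we write $q_0=(q,j)$ and $q_1=q/q_0$ for any divisor $q$ of $m$. With a sufficiently large constant $c_0$, put
\[
\varpi(j)=\prod_{p^\nu\|j}c_0\,p^{\lfloor(\nu+v_p(m))/3\rfloor}.
\]
This depends on $m$ only through $(m,j)$, and an Euler product gives
\begin{equation}\label{E:j}
\sum_j(m,j)\varpi(j)j^{-1-\eps}\ll m^\eps.
\end{equation}

\begin{lemma}\label{L:exp}
Let $(q,q')$ be $(a,b)$ or $(b,a)$, and put $n_j(K)=|d_K|j^2/r$ or $|d_K^*|j^2/r$ accordingly. Each entry of $Z_{a,b,r}(s)$ equals
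\[
\sum_{j\geq1}\sum_K\beta_j(K)\lambda_K(q_1)n_j(K)^{-s},
\]
where $K$ runs over the algebras of one signature and
\[
\beta_j(K)=\frac{w(K)}{|\Aut K|}\one_{r_1|d_K}\prod_{p|q_1'}(\tau_p+\one_{p|d_K})\prod_{p\nmid3q'j}(1-\tau_p).
\]
The factor $w(K)\ll\varpi(j)$ is independent of $q_1$, and it depends on $K$ only through the completions at the primes dividing $3j$.
\end{lemma}

\begin{proof}
An order with $\theta_b\neq0$ is nonmaximal or totally ramified at each $p\mid b$, so its discriminant is $d_K(bj)^2$ for some $j$. For given $K$ and $j$, the total weight of such orders is a product of local sums $w_p(K)$. For $p\nmid3j$ we find that $w_p$ is
\[
\lambda_K(p)\text{ if }p\mid a,\quad\tau_p+\one_{p|d}\text{ if }p\mid b,\quad\one_{p|d}\text{ if }p\mid r,\quad1-\tau_p\text{ if }p\nmid m.
\]
In the second case, $\one_{p|d}$ counts the relevant orders of index $p$, by (\ref{E:triple}).

Let $p\mid3j$ and $\nu=v_p(j)$. The orders concerned have index at most $p^{\nu+v_p(b)}$. Their weights are $O(1)$, except that for $p\mid ar$ an order $\Z_p+p\mathcal O$ has weight $O(p)$, and this order has index $p^2$ in $\mathcal O$. So $w_p\ll p^{\lfloor(\nu+v_p(m))/3\rfloor}$.

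Since $\lambda_K(p)=\lambda_K(p)(1-\tau_p)$, this proves the case $q=a$. For $q=b$, apply Theorem~\ref{T:refl} for each $d$, using (\ref{E:swap}) at $p\nmid3j$ and $|\widehat w_p|\leq9\max|w_p|$ at $p\mid3j$.
\end{proof}

\begin{lemma}\label{L:short}
There are numbers $\Theta_r\geq1$ with $\sum_{r\leq R}\Theta_r\la R$ such that, for $T\geq1$, the algebras with $\beta_j(K)\neq0$ satisfy
\[
\sum_{n_j(K)\leq N}\frac1{n_j(K)}\la\frac{\Theta_rr_0}{j^2},\qquad\sum_{N\leq n_j(K)\leq Ne^{1/T}}1\la\frac{\Theta_r}j\Big(\frac NT+N^{3/5}r^{2/5}\Big).
\]
Consequently, by (\ref{E:j}),
\begin{equation}\label{E:short}
\sum_{n\leq N}|c(n)|\la\Theta_rN,\qquad\sum_{N\leq n\leq Ne^{1/T}}|c(n)|\la\Theta_r\Big(\frac NT+N^{3/5}r^{2/5}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $c_r(n)\geq0$ be the $n$th coefficient of the sum of the two entries of $Z_{1,1,r}$, formed with $\phi=1$, and put
\[
\Theta_r=1+\sum_{r'|r}\sum_nc_{r'}(n)n^{-1-\eps}.
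\]
For each form $x$, the sum $\sum_r\eta_r(x)$ is $O(|\Delta(x)|^{\eps/2})$ times the content of $x$. Multiplying $x$ by $t$ multiplies $\Delta$ by $t^4$, and $\xi(s,1)$ converges for $s>1$. So $\sum_r\xi(1+\eps,\eta_r)$ converges, which gives the bound for $\sum\Theta_r$.

Let $h(d)$ be the number of algebras of discriminant exactly $d$, weighted by $1/|\Aut K|$. Requiring a cohomology class to vanish at a prime is a condition of index at most $9$. So there are $\la h(d)$ algebras with $d_K=d$ whose totally ramified primes all divide $3q'j$. The same remark and Theorem~\ref{T:refl} give $h(d^*)\ll h(d)$. If $r_1\mid d$, then $h(d)\leq c_{r_1}(|d|/r_1)$ and $|d|j^2/r=(|d|/r_1)j^2/r_0$. The first estimate follows. As $r_0\leq j$, the second follows on taking $y=Nr_0/j^2$ in
\begin{equation}\label{E:landau}
\sum_{y\leq n\leq ye^{1/T}}c_{r_1}(n)\la\Theta_r\big(y/T+y^{3/5}r_1^{2/5}\big).
\end{equation}

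We prove (\ref{E:landau}) by Landau's method. It is trivial if $y\leq r_1$. Otherwise, enlarging the interval, we may assume that $T\leq(y/r_1)^{2/5}$. Majorize the sum using the weight $\exp(-T^2\log^2(n/y))$, whose Mellin transform is $\sqrt\pi T^{-1}e^{s^2/4T^2}y^s$. Move the line to $\re s=-\eps$ and apply (\ref{E:FE}). The poles contribute $\la y/T$. By Stirling's formula,
\[
\gamma(-\eps+it)=c_\pm|t|^{2+4\eps}e^{-4it\log(c|t|)}\big(I+O(1/|t|)\big)\qquad(t\to\pm\infty).
\]
So the second derivative test, on dyadic ranges of $t$, bounds the integral attached to each term of the dual series by $O(T^{3/2+4\eps})$. The dual series thus contributes $\la\Theta_rr_1T^{3/2}\leq\Theta_ry^{3/5}r_1^{2/5}$.
\end{proof}

For the rest of this section $A,B,R\geq1$, $M=ABR$, and $\sum_{a,b,r}$ runs over $A\leq a<2A$, $B\leq b<2B$ and $R\leq r<2R$.

\begin{proposition}\label{P:mean}
Let $N,U\geq1$. There are constant vectors $\kappa_{a,b,r}\la1$ such that, if
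\begin{equation}\label{E:polar}
\sum_nc(n)W(n/N)n^{-s}=\kappa_{a,b,r}\widetilde W(1-s)N^{1-s}+P_{a,b,r}(s),
\end{equation}
then for $1/2\leq\sigma\leq1/2+\eps$ we have
\[
\frac1{MU}\sum_{a,b,r}\int_{-U}^U|P_{a,b,r}(\sigma+it)|\,dt\la R^{1/2}\,\Xi(N,U),
\]
where
\[
\Xi(N,U)=(N/U)^{3/7}\big(1+N^2M^{-11/4}\big)^{1/14}+N^{3/10}+N^{1/10}(MU)^{1/5}.
\]
\end{proposition}

\begin{proof}
Let $L=\max(A,B)\geq(M/R)^{1/2}$, and apply Lemma~\ref{L:exp} with $q$ the variable of size $L$.

Let $Z^{\rm ab}$ be the part of the expansion coming from reducible algebras and cyclic fields. For fixed $j$ there are $O((mj)^\eps)$ terms with $d_K=1$. The other terms have $K=\Q\times\Q(\sqrt d)$, with a weight depending only on the square classes of $d$ at the primes dividing $6mj$. Separate the part of $d$ supported on these primes and expand in real characters. Apart from the factor $(r_0/j^2)^s$, the sum over $d$ becomes a combination of functions $L(s,\chi)/L(2s,\chi^2)$ of modulus $O(mj)$, with coefficients of total size $O(\varpi(j)(mj)^\eps)$. By the convexity bound and (\ref{E:j}), the sum over $j$ converges for $\re s\geq3/5+\eps$. There $Z^{\rm ab}$ has at most a simple pole at $1$, whose residue we take as $\kappa_{a,b,r}$, and on the boundary line it is $\la(m(1+|t|))^{1/5}$. By Mellin inversion, $Z^{\rm ab}$ contributes $\la N^{1/10}(MU)^{1/5}$ to $P_{a,b,r}(\sigma+it)$.

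For the non-cyclic fields, fix $q'$, $r$, $j$ and $q_0$, and consider two fields $K,K'$ that occur. At $p\geq5$ the conductor exponent of $\rho_K\otimes\rho_{K'}$ is at most $4$. It is $2$ if both fields are partially ramified, or if both are totally ramified. It is at most $2v_p(d_Kd_{K'})$ if neither is totally ramified. The exponents at $2$ and $3$ are bounded. From the shape of $\beta_j$ and the bound $|d_K|\ll Nr/j^2$ we get
\[
C_{KK'}\ll(d_Kd_{K'})^2q'^2j^4r_1^{-2}\ll C,\qquad\text{where }C=N^4(M/L)^2.
\]

Gallagher's inequality~\cite[Theorem~1]{Ga} states that
\[
\int_{-U}^U\Big|\sum_nb_nn^{-it}\Big|^2dt\ll U^2\int_0^\infty\Big|\sum_{y<n\leq ye^{1/U}}b_n\Big|^2\frac{dy}y.
\]
By Lemma~\ref{L:short}, each of these short intervals contains $\la\Theta_rF$ of our fields, where $F=R^{2/5}\max(N/U,N^{3/5})\leq C^{1/4}$. So the large sieve constant for such a set of fields and $q_1\leq2L$ is $\la\Theta_rLE^2$, where
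\[
E=\min\Big(F^{1/2},\ F^{3/7}\big(1+C^{1/2}L^{-13/2}\big)^{1/14}\Big).
\]
The first alternative is the trivial bound, and the second is Proposition~\ref{P:LS}. Cauchy's inequality and the first estimate of Lemma~\ref{L:short} now give
\[
\sum_{q_1}\int_{-U}^U\Big|\sum_K\beta_j(K)\lambda_K(q_1)\frac{W(n_j(K)/N)}{n_j(K)^{\sigma+it}}\Big|\,dt\la ULE\,\Theta_r\frac{\varpi(j)r_0^{1/2}}j.
\]
By (\ref{E:j}), the sum of the last fraction over the multiples $j$ of $q_0$ is $\la1/q_0$. Summing over $q_0$, $q'$ and $r$, we obtain a total $\la MUE$.

If $N/U\leq N^{3/5}$, then $E\leq R^{1/5}N^{3/10}$. Otherwise we use the second alternative, with $C^{1/2}L^{-13/2}\leq N^2M^{-11/4}R^{15/4}$. The resulting exponent of $R$ is $6/35+15/56<1/2$.
\end{proof}

We now estimate the error terms
\[
E_{a,b,r}(N)=\sum_{n\leq N}c(n)-\sum_{\sigma\in\{1,5/6\}}\frac{N^\sigma}\sigma\Res_{s=\sigma}Z_{a,b,r}(s).
\]

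\begin{proposition}\label{P:err}
Let $1\leq Y\leq X$ and $M\leq Y^{7/20}$. For any numbers $N=N_{a,b,r}\asymp Y/M^2$,
\[
\sum_{a,b,r}|E_{a,b,r}(N)|\la R^{1/2}Y^{13/20}.
\]
\end{proposition}

\begin{proof}
Let $T\geq1$ be a power of $2$ with $T\asymp Y^{7/20}/M$. Let $\Psi(s)=\int\varphi(u)e^{su}du$, where $\varphi$ is a smooth probability density supported on $[-1,1]$. Inserting $\Psi(s/T)$ in Perron's formula alters the cutoff only for $|\log(n/N)|\leq1/T$. Hence we may replace $E_{a,b,r}(N)$ by
\[
J=\frac1{2\pi i}\int_{(1/2)}Z_{a,b,r}(s)\Psi(s/T)N^s\frac{ds}s.
\]
By (\ref{E:res}) and (\ref{E:short}), the total cost is $\la Y/(MT)+R^{2/5}Y^{3/5}$, which is acceptable.

\emph{Suppose that $M\leq Y^{3/10}$.} Write $\Psi(s/T)/s=\sum_Uh_U(s)$ over $U=1,2,4,\dots,T$, where $h_1(s)=\Psi(s)/s$ and $h_U(s)=(\Psi(s/U)-\Psi(2s/U))/s$ for $U>1$. Away from the pole of $h_1$, we have $h_U(s)\ll U^{-1}(1+|t|/U)^{-c}$ in vertical strips, for every $c$. Move the line to $\re s=-1$, picking up $Z_{a,b,r}(0)\la M$, and apply (\ref{E:FE}). In the piece with index $U$, moving further left shows that the terms beyond
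\[
N'=X^\eps\max(1,M^4U^4/Y)
\]
are negligible, so we may insert $W(n/N')$. As $\gamma(0)=0$, we can then return to $\re s=1/2$ and use (\ref{E:polar}) for $Z^*_{b,a,r}$ at $1-s$. The term involving $\kappa$ is $\la M$, as one sees on the line $\re s=\eps$. By Proposition~\ref{P:mean},
\[
\sum_{a,b,r}|J|\la M^2+R^{1/2}Y^{1/2}\max_{U\leq T}\Xi(N',U).
\]
Here $N'\la Y^{2/5}$, $MU\ll Y^{7/20}$ and $N'/U\la MY^{1/20}\leq Y^{7/20}$. So
\[
\Xi(N',U)\la Y^{3/20}+\big(M^{13/4}Y^{11/10}\big)^{1/14}+Y^{3/25}+Y^{11/100}\ll Y^{3/20},
\]
which suffices.

\emph{Suppose that $M>Y^{3/10}$.} It is enough to bound the mean of $|Z_{a,b,r}(s)|$ over $a,b,r$ and $s=1/2+it$, $|t|\leq U$, by $\la R^{1/2}Y^{3/20}$, for each $1\leq U\leq X^\eps T$. Put
\[
G(u)=e^{u^2}\frac{(s+u-1)(s+u-5/6)}{(s-1)(s-5/6)}.
\]
Then
\[
Z_{a,b,r}(s)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-2)}\Big)Z_{a,b,r}(s+u)G(u)(MU^2)^u\frac{du}u.
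\]
Apply (\ref{E:FE}) in the second integral. With negligible error we may insert $W(n/N')$ in both series, where $N'=X^\eps MU^2$. Move the lines to $\re u=\pm\eps$ and use (\ref{E:polar}). The two terms involving $\kappa$ are negligible: their lines can be moved arbitrarily far to the right and left respectively, because the pole of $\widetilde W$ is cancelled by $G$ in the first and by $\gamma$ in the second. What remains has mean $\la R^{1/2}\Xi(N',U)$ by Proposition~\ref{P:mean}. Now $N'/U\la MU\la Y^{7/20}$ and $N'\la Y^{7/10}/M\leq Y^{2/5}$, whence $N'^2\la M^{11/4}$. So again $\Xi(N',U)\la Y^{3/20}$.
\end{proof}

\section{Counting genus number one cubic fields}\label{genus1}

\begin{proposition}\label{P:main}
Let $\Sigma$ be a set of algebras over $\Q_3$, and let $z_p$, for $p\neq3$, be complex numbers with $|z_p|\leq3$. There are constants $\alpha,\beta$ such that, summing over cubic fields,
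\[
\sum_{\substack{0<\pm\Delta\leq X\\K\otimes\Q_3\in\Sigma}}\ \prod_{p|f}z_p=\alpha X+\beta X^{5/6}+O\left(X^{13/20+\eps}\right),
\]
uniformly in the $z_p$. The constants are uniformly convergent series of polynomials in the $z_p$.
\end{proposition}

\begin{proof}
Fix an algebra $K$ and a prime $p\neq3$, and let $y=p^{-2s}$. Put $I(\Phi)=\sum\Phi(\mathcal O)[\mathcal O_K\otimes\Z_p:\mathcal O]^{-2s}$, summed over the orders of $K\otimes\Q_p$. We count inclusions of index $p$ in two ways, as in~\cite[\S9]{BST}. A nonmaximal form that is nonzero modulo $p$ has exactly one special root. A form $px$ has $1+\lambda_p(x)$ special roots, all of them triple. Counting first all special roots, and then the triple ones by means of (\ref{E:triple}), we get
\[
I(1)-1+y^2I(\lambda_p)=yI(1+\lambda_p),\qquad I(\theta_p)-\tau_p+y^2I(\lambda_p)=yI(\eta_p).
\]
It follows that
\[
1+(z_p-1)\tau_p=(1-y)I(1)+y(z_py-1)I(\lambda_p)+(z_p-1)\big(I(\theta_p)-yI(\eta_p)\big).
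\]

Let $\phi$ be the indicator of the forms giving the maximal order of a member of $\Sigma$. Multiply over $p\neq3$ and sum over $K$. For large $\re s$, and for each sign of the discriminant, this gives
\[
\sum_{K\otimes\Q_3\in\Sigma}\frac{\prod_{p|f}z_p}{|\Aut K|\,|\Delta|^s}=\sum_{a,b,r}\sum_{v\geq1}\frac{\mu_{a,b,r}(v)}{(m^2rv^2)^s}Z_{a,b,r}(s),
\]
where now all triples occur, and
\[
\sum_v\frac{\mu_{a,b,r}(v)}{v^{2s}}=\prod_{p\nmid3m}(1-p^{-2s})\prod_{p|a}(z_pp^{-2s}-1)\prod_{p|b}(z_p-1)\prod_{p|r}(1-z_p).
\]
In particular $\mu_{a,b,r}(v)\ll m^\eps$. Take partial sums of the coefficients up to $X$. By (\ref{E:res}), the residues give absolutely and uniformly convergent multiples of $X$ and $X^{5/6}$. The error is
\[
\ll\sum_v\sum_{a,b,r}m^\eps\,\big|E_{a,b,r}\big(X/(m^2rv^2)\big)\big|.
\]

Split $a,b,r$ into dyadic ranges and put $Y=X/(Rv^2)$. For given $R$ and $v$, the ranges with $M\leq Y^{7/20}$ contribute $\la R^{1/2}Y^{13/20}$ by Proposition~\ref{P:err}. In a range with $M>Y^{7/20}$, the partial sums are empty or contribute $\la Y/M$ by (\ref{E:short}), and the residues contribute $O(M^{2\eps}(YM^{-1}+Y^{5/6}M^{-2/3}))$. These ranges add up to $\la Y^{13/20}$, also when $Y<1$. The whole error is therefore
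\[
\la X^{13/20}\sum_vv^{-13/10}\sum_{R=1,2,4,\dots}R^{-3/20}\ll X^{13/20}.
\]

Finally, the reducible algebras correspond to fundamental discriminants in certain classes modulo $9$, and they contribute a constant multiple of $X$ plus $O(X^{1/2})$. Correcting the weights of the $O(X^{1/2})$ cyclic fields costs $\la X^{1/2}$. As $\eps$ is arbitrary, the proposition follows.
\end{proof}

Let $\Sigma'$ be the set of totally ramified algebras over $\Q_3$ with $d\equiv1\pmod3$. Take $\Sigma$ to be its complement, and let $z_p=0$ for $p\equiv1\pmod3$ and $z_p=1$ otherwise. By Theorem~\ref{T:fr}, the sum in Proposition~\ref{P:main} is $N_0^\pm(X)+O(X^{1/2})$. The two constants must agree with those of~\cite{MT,Ya}, and Theorem~\ref{T:1} follows.

We may instead forbid total ramification at every prime. The number of cubic fields of fundamental discriminant $d$ is $(\#\mathrm{Cl}(d)[3]-1)/2$, so we obtain the following.

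\begin{corollary}\label{C:1}
The two-term asymptotic formula~\cite[Theorem~1.2]{BTT} for the sum of $\#\mathrm{Cl}(d)[3]$ over fundamental discriminants $0<\pm d\leq X$ holds with error $O(X^{13/20+\eps})$ in place of $O(X^{2/3+\eps})$.
\end{corollary}

\section{The average genus number}\label{ave}

For $|z|\leq3$, let $z_p=z$ if $p\equiv1\pmod3$ and $z_p=1$ otherwise. Apply Proposition~\ref{P:main} to $\Sigma'$ and to its complement, and add $z$ times the first formula to the second. This gives
\begin{equation}\label{E:gen}
\sum_{0<\pm\Delta\leq X}z^{e_K}=\alpha^\pm(z)X+\beta^\pm(z)X^{5/6}+O\left(X^{13/20+\eps}\right)
\end{equation}
uniformly in $z$, with $\alpha^\pm$ and $\beta^\pm$ continuous. At $z=3$ the left side differs from $\sum g_K$ only through the cyclic fields, which contribute $\la X^{1/2}$. The constants must be those of~\cite[Theorem~1.1]{Ya}, which are shown there to equal $\sum3^k\alpha_k^\pm$ and $\sum3^k\beta_k^\pm$. This gives Theorem~\ref{T:2}.

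\section{Counting cubic fields with given genus number}\label{dist}

Taking the $k$th Fourier coefficient of (\ref{E:gen}) on $|z|=1$ proves the first assertion of Theorem~\ref{T:3}. Let $p_1<p_2<\cdots$ be the primes congruent to $1$ modulo $3$, and put $f_k=p_1\cdots p_k$, with $f_k=1$ for $k\leq0$. Then $\log f_k\sim k\log k$. A field with $g_K=3^k$ has $|\Delta|\geq f_{k-1}^2$, and this proves the last assertion.

For the remaining assertion we need a variant of the Graham--Ringrose estimate. For a finite subset $\B$ of $\Z$ or $V(\Z)$, let $\partial\B$ be the set of its points that have a neighbour outside $\B$.

\begin{lemma}\label{L:GR}
For each integer $J\geq1$ there is a $\delta_0\in(0,1)$ with the following property. Let $g$ be squarefree and prime to $6$, with $Q\leq g\leq Q^J$ and with no prime factor above $Q$. Let $\chi_g=\prod_{p|g}\chi_p$, where the $\chi_p$ are either the Legendre symbols on $\Z$ or the functions $\lambda_p\one_{p\nmid\Delta}$ on $V(\Z)$. Then for every residue class $x'$ to a modulus $h\leq Q^{1/2}$,
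\[
\sum_{x\in\B,\ x\equiv x'\ (h)}\chi_g(x)\ll_JQ^{-\delta_0}|\B|+Q^5|\partial\B|.
\]
\end{lemma}

\begin{proof}
Put $n=J+1$ and factor $g=g_0g_1\cdots g_n$ with all $g_\nu\leq Q^2$, $g_0\geq Q^{1/2}$ and $(g_0,h)=1$. Replace $x$ by $x+h(g_1y_1+\dots+g_ny_n)$, and average over all $y_\nu$ with coordinates in $[0,g_0)$. Since $\chi_g\ll Q^{1/2}$, this costs $O(Q^5|\partial\B|)$. For $\nu\geq1$ the factor $\chi_{g_\nu}$ does not depend on $y_\nu$. So $n$ applications of Cauchy's inequality and the Chinese remainder theorem bound the average, for each $x$, by $O(g^\eps\prod_{p|g_0}\Gamma_p^{1/2^n})$. Here $\Gamma_p$ is the mean of
\[
\prod_{e\in\{0,1\}^n}\chi_p(x+e_1y_1+\dots+e_ny_n)
\]
over all $x,y_1,\dots,y_n$ modulo $p$. It remains to see that $\Gamma_p\ll_np^{-1/2}$.

In the cubic case, the factor with index $e$ is the two-dimensional character of an $S_3$-cover, evaluated at Frobenius. This cover is branched along the irreducible hypersurface $\Delta(x+\sum e_\nu y_\nu)=0$, with inertia generated by a transposition. The $2^n$ hypersurfaces are distinct. So the joint geometric monodromy group, which maps onto each factor, contains a transposition of each factor alone, and it is therefore all of $S_3^{2^n}$. The bound follows from the Chebotarev theorem for varieties over finite fields, that is, from the Lang--Weil estimate. The same argument with double covers handles the Legendre symbol.
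\end{proof}

As in~\cite{MT}, let $N(f;X)$ count the cubic fields with $0<\pm\Delta\leq X$ and the given value of $f$, and let $N'(f;X)$ count those with $K\otimes\Q_3\in\Sigma'$. Propositions~1 and~2 of~\cite{MT} state that
\begin{equation}\label{E:MT}
N(f;X)=c_fX+O(f^{-1}X^{16/17+\eps}),\qquad c_f=\frac{13}{24n^\pm\zeta(2)}\prod_{p|f}\frac1{p(p+1)},
\end{equation}
and likewise for $N'(f;X)$ with $c_f/117$ in place of $c_f$. We also use the fact that, for squarefree $q$,
\begin{equation}\label{E:tail}
\#\{\text{cubic rings}:0<|\Delta|\leq X,\ q^2\mid\Delta\}\ll q^{-2+\eps}X;
\end{equation}
see~\cite[Lemma~3.4]{TTb}.

\begin{proposition}\label{P:fri}
For each $\eta>0$ there is a $\delta>0$ such that
\[
N(f;X)=c_fX+O(f^{-2}X^{1-\delta})
\]
whenever $f\leq X^{1/2-\eta}$ has no prime factor above $X^\delta$. The corresponding formula holds for $N'(f;X)$.
\end{proposition}

\begin{proof}
By (\ref{E:MT}) we may assume that $f>X^{1/20}$. Put $Q=f^{\eta/100}$. If $\delta$ is small, no prime factor of $f$ exceeds $Q$. We will show that, for some $\delta_1>0$ depending only on $\eta$ and some $c$ independent of $Y$,
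\begin{equation}\label{E:lin}
N(f;f^2Y)-cY\la YQ^{-\delta_1}\qquad(f^\eta\leq Y\leq f^{20}).
\end{equation}
Comparing this with (\ref{E:MT}) at $Y=f^{20}$ shows that $c-f^2c_f$ is bounded by a negative power of $f$. Taking $Y=X/f^2$ then proves the proposition. The argument for $N'$ is identical.

Fix the completion at $3$, and apply Theorem~\ref{T:refl} for each $d$, with $w_p=\tau_p$ for $p\mid f$ and $w_p=1-\tau_p$ for $p\nmid3f$. The weights $1/|\Aut K|$ on the left affect only $\la1$ cyclic fields. Let $f'$ be the odd part of $f$. By (\ref{E:swap}), we obtain a bounded combination of sums
\[
\sum_K\frac{\lambda_K(f')\one_{(f',\Delta_K)=1}}{|\Aut K|}.
\]
In each of them $K$ has prescribed completions at $2$, $3$ and $\infty$, has no totally ramified prime $p\geq5$, and has $|\Delta_K|$ at most a constant multiple of $Y$.

Consider first the fields. We count their maximal orders, using inclusion--exclusion over squarefree $q$ prime to $6$ to remove the rings that are nonmaximal or totally ramified at the primes dividing $q$. Let $\delta_0$ be given by Lemma~\ref{L:GR} with $J=\lceil100/\eta\rceil$, and put $\delta_1=\delta_0/10$. By (\ref{E:tail}), the terms $q>Q^{\delta_1}$ contribute $\la YQ^{-\delta_1}$. Every other term is a sum of $\chi_{f'}$ over the orbits of irreducible forms lying in $O(q^8)$ residue classes to a modulus $O(q^2)$.

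By the averaging formula of~\cite[\S5]{BST}, such a sum is a constant multiple of an integral of sums over the irreducible points of certain sets $\B$. The measure is $t^{-2}du\,d^\times t\,d^\times y$, on a domain where $|u|\leq1/2$ and $1\ll t^3\ll y\ll Y^{1/4}$. The set $\B$ consists of the lattice points in a semialgebraic region of bounded complexity inside the box $x_\nu\ll yt^{2\nu-3}$. Thus $|\B|\ll y^4$ and $|\partial\B|\ll y^3t^3$. There are $\la y^3t^3$ reducible points in $\B$, because for $x_0x_3\neq0$ the coefficients $x_0,x_1,x_3$ leave $\la1$ choices for $x_2$. The range $t>Y^{1/24}$ contributes $\la Y^{11/12}$, and elsewhere we apply Lemma~\ref{L:GR}. As $Q\leq Y^{1/100}$, the terms $q\leq Q^{\delta_1}$ total
\[
\la Q^{9\delta_1}\big(YQ^{-\delta_0}+Q^5Y^{7/8}+Y^{11/12}\big)\ll YQ^{-\delta_1}.
\]

For $K=\Q\times\Q(\sqrt d)$ we have $\lambda_K(f')=\sum_{g|f'}(d/g)$, a sum of $\la1$ terms. Use M\"obius inversion to remove the conditions that $(d,f')=1$ and that $p^2\nmid d$ for $p\geq5$. If $g<Q$, counting in progressions gives a constant multiple of $Y$ with an error $\la QY^{1/2}$. If $g\geq Q$, truncate both inversions at $Q^{\delta_1}$ and apply Lemma~\ref{L:GR}, which gives $\la YQ^{-\delta_1}$. This proves (\ref{E:lin}).
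\end{proof}

Now let $k\leq(1/2-\eta)\log X/\log\log X$, so that $f_k\leq X^{1/2-\eta+o(1)}$, $f_k/f_{k-2}\la1$ and $f_k^{-2}\la\alpha_k^\pm$. For $k\geq1$, Rankin's trick gives
\[
\sum_{\psi(f)\geq k}f^{-3/2}\ll p_k^{-3k/2}\prod_{\nu\geq1}\big(1+(p_k/p_\nu)^{3/2}\big)\leq e^{O(k)}f_k^{-3/2},
\]
where $f$ is squarefree. Hence, for every $k$ in our range,
\begin{equation}\label{E:rankin}
\sum_{\psi(f)\geq k-1}f^{-3/2}\la f_k^{-3/2}.
\end{equation}
In particular, the number of cyclic fields with $\psi(f)\geq k-1$ and $f\leq X^{1/2}$ is $\la(X/f_k^2)^{3/4}$, which is acceptable. Up to this error, Theorem~\ref{T:fr} gives
\[
N_k^\pm(X)=\sum_{f\in\mathcal T_k}\big(N(f;X)-N'(f;X)\big)+\sum_{f\in\mathcal T_{k-1}}N'(f;X).
\]
The main terms in (\ref{E:MT}) add up to $\alpha_k^\pm X$.

Choose $\delta<\eta/2$ as in Proposition~\ref{P:fri}, with $\eta/2$ in place of $\eta$. By (\ref{E:tail}) and (\ref{E:rankin}), the terms with $f>f_kX^{\delta/2}$ contribute $\la f_k^{-2}X^{1-\delta/4}$, and so do their main terms. For the remaining $f$, each prime $p\mid f$ satisfies $f/p\geq f_{k-2}$, so $p\leq X^\delta$. Proposition~\ref{P:fri} applies to them, and by (\ref{E:rankin}) their errors total $\la f_k^{-2}X^{1-\delta}$. Taking $\eps$ small, we conclude that
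\[
N_k^\pm(X)=\alpha_k^\pm X\left(1+O(X^{-\delta/5})\right),
\]
which completes the proof of Theorem~\ref{T:3}.

\end{document}
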